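\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathcal Z}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dl}{d\log}
\newcommand{\PM}{\operatorname{PM}}

\begin{document}

\title[Dual arrangements and Dirichlet's integral]
{Period matrices of dual arrangements and Dirichlet's integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two dual arrangements of $N$ weighted hyperplanes lie in affine spaces of
dimensions $k$ and $n$, where $k+n+1=N$. Mukherjee and Varchenko expressed
the product of the determinants of their hypergeometric period matrices
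through gamma functions and exponentials of the weights. We give a short
proof of their formula which evaluates neither determinant and uses no
matroid theory. Coordinatewise multiplication identifies the product of a
bounded domain and its partner in the dual arrangement with a simplex.
Dirichlet's integral over that simplex gives a bilinear relation between
the two period matrices, and the formula is the determinant of this
relation.
\end{abstract}

\maketitle

\section{Introduction}

Consider polynomials $f^1,\dots,f^N$ of degree one on a $k$-dimensional
real affine space, and the arrangement $\A$ of their zero hyperplanes. Give
the $j$-th hyperplane a weight $\al_j>0$. The hyperplanes cut the space
into {\it domains}; let $\beta$ of them be bounded. Integrating
$\prod_j(f^j)^{\al_j}$ against $\beta$ standard logarithmic forms over the
bounded domains, one gets the {\it period matrix} $\PM(\A,\al)$.

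In \cite{MV}, Mukherjee and Varchenko attach to $\A$ a {\it dual}
arrangement $\A'$, given by polynomials $f_1,\dots,f_N$ on a space of
dimension $n=N-k-1$. Their main theorem says that, for suitably associated
branches of the integrands,
\begin{equation}\label{main}
\det\PM(\A,\al)\cdot\det\PM(\A',\al)=
\bigl[\,e^{\pi i|\al|}\,G(\al)\,\bigr]^{\beta},
\end{equation}
where
$$
|\al|=\al_1+\dots+\al_N,\qquad
G(\al)=\frac{\Gamma(\al_1+1)\cdots\Gamma(\al_N+1)}{\Gamma(|\al|+1)} .
$$

\medskip\noindent{\bf Example 1.}
The triples $(f^j)=(z+1,\,z,\,z-1)$ and
$(-f_j)=(w+\frac12,\,-2w,\,w-\frac12)$ define dual arrangements of three
points on a line. Take $\al=(1,1,1)$ and replace each polynomial in the
product by its absolute value. The period matrices are then
$$
\begin{pmatrix}2/3&1/6\\-2/3&5/6\end{pmatrix},\qquad
\begin{pmatrix}1/6&1/24\\-1/6&5/24\end{pmatrix}.
$$
Their determinants $2/3$ and $1/24$ have product $1/36=G(\al)^2$.

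\medskip

The proof in \cite{MV} starts from the evaluation of each determinant, due
to Varchenko \cite{V1} and Douai and Terao \cite{DT}. That evaluation has
a gamma factor for every edge of the arrangement and a critical value for
every hyperplane and bounded domain. The factors of the two determinants
are then matched by means of Tutte polynomials, dual matroids and
complementary minors.

In this paper we prove \eqref{main} without any of these. The functions
$t_j=-f^jf_j$ add up to $1$. They map the product of a bounded domain of
$\A$ and a suitable bounded domain of $\A'$ diffeomorphically onto the
simplex $T=\{t_j>0,\ \sum t_j=1\}$. As a result, sums of products of
periods reduce to Dirichlet's integral
\begin{equation}\label{dirichlet}
\int_T t_1^{\al_1}\cdots t_N^{\al_N}\,\varpi=
\frac{\Gamma(\al_1)\cdots\Gamma(\al_N)}{\Gamma(|\al|)},
\qquad
\varpi=\frac{dt_2\wedge\dots\wedge dt_N}{t_1\cdots t_N},
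\end{equation}
where $T$ is oriented by $\varpi$. The constants are found by letting the
weights tend to zero. We obtain an identity for the matrices themselves,
Theorem \ref{relation}, and \eqref{main} is its determinant.

\medskip\noindent{\bf Example 2.}
In Example 1, each of the rectangles $(-1,0)\times(0,\frac12)$ and
$(0,1)\times(-\frac12,0)$ is mapped onto the triangle $T$. The two
matrices $P,P'$ satisfy $P^{\mathsf T}QP'=G(\al)\,Q$ with
$Q=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\medskip

Several of the ideas are borrowed. Lemma \ref{product} restates the fact
that a product of positive powers of the $|f^j|$ has one critical point in
each bounded domain \cite{V2}; the equations $-f^jf_j=t_j$ are the
primal-dual equations of linear programming, see \cite{DSV}. Lemma
\ref{support} is the strict complementarity theorem of Goldman and Tucker
\cite{GT}. Formula \eqref{orth} is a form of Varchenko's orthogonality of
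Bethe vectors \cite{V3}. Lemma \ref{cycles} is modelled on the
contravariant form of \cite{SV} and on the bases of canonical forms in
\cite{EL}. Sums over critical points and limits of small weights are used
for canonical forms in \cite{AHL,L}. For arrangements in general position,
duality identities between period matrices go back to Kita and Matsumoto
\cite{KM}.

We do not rely on the results of those papers. Apart from
\eqref{dirichlet}, we quote Farkas' lemma, the nerve theorem, Alexander
duality, and the numbering of the bounded domains that enters the
definition of the period matrix (Proposition \ref{numbering}).

Section \ref{dual} describes dual arrangements, and Section \ref{forms}
their logarithmic forms. In Section \ref{determinant} we define the period
matrices and state the result, Theorem \ref{main theorem}. The proofs are
collected in Section \ref{proofs}.

\section{Dual arrangements}\label{dual}

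\subsection{Admissible pairs}
Fix $k,n\ge1$ and put $N=k+n+1$. Let $\mathbb W\subset\R^{N+1}$ be a
subspace of dimension $k+1$ and $\mathbb W'$ its annihilator. Following
\cite{MV}, assume that no two of the coordinates $e^1,\dots,e^{N+1}$ are
proportional on $\mathbb W$, and no two of the dual coordinates
$e_1,\dots,e_{N+1}$ are proportional on $\mathbb W'$. The functions
$f^j=e^j/e^{N+1}$ and $f_j=e_j/e_{N+1}$, $1\le j\le N$, on the affine parts
of $\mathbb P(\mathbb W)$ and $\mathbb P(\mathbb W')$ define the {\it dual
arrangements} $\A=\{H^j\}$ and $\A'=\{H_j\}$. An {\it edge} is a nonempty
intersection of hyperplanes of an arrangement.

Use $x_j=f^j$ and $y_j=-f_j$ to identify the two affine spaces with
subspaces $V,V'\subset\R^N$. The hyperplanes become $x_j=0$ and $y_j=0$,
and duality says that
\begin{equation}\label{polar}
V'=\{y:\langle x,y\rangle=1\text{ for all }x\in V\},\quad
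V=\{x:\langle x,y\rangle=1\text{ for all }y\in V'\}.
\end{equation}
The situation is symmetric, so whatever is said about $\A$ applies to
$\A'$. If $V_0,V_0'$ are the direction spaces of $V,V'$, then
\begin{equation}\label{perp}
\langle V_0,V'\rangle=\langle V,V_0'\rangle=\langle V_0,V_0'\rangle=0 .
\end{equation}
Vectors of $\R^N$ are multiplied and divided coordinatewise. We write
$\one=(1,\dots,1)$ and $|x|^\al=\prod_j|x_j|^{\al_j}$.

\subsection{Bounded domains}
Choose bases $u_1,\dots,u_k$ of $V_0$ and $v_1,\dots,v_n$ of $V'_0$, with
corresponding volume forms $dz$ on $V$ and $dw$ on $V'$. Put
$$
J(x,y)=\det\Bigl(\one,\frac{u_1}{x},\dots,\frac{u_k}{x},
\frac{v_1}{y},\dots,\frac{v_n}{y}\Bigr).
$$

\begin{lemma}\label{product}
For each bounded domain $\Delta$ of $\A$ there is a domain $\Delta'$ of
$\A'$ on which the coordinates have the same signs. This is a bijection
between the bounded domains of $\A$ and $\A'$. The map
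$$
\mu:\Delta\times\Delta'\to T,\qquad (x,y)\mapsto xy,
$$
is a diffeomorphism, and $\mu^*\varpi=J\,dz\wedge dw$.
\end{lemma}

The lemma is proved in Section \ref{pf product}. We call $\Delta'$ the
{\it partner} of $\Delta$. Once all bounded domains are oriented, we put
$\sigma_\Delta=1$ if $\mu$ preserves orientation on $\Delta\times\Delta'$,
and $\sigma_\Delta=-1$ otherwise.

\subsection{Supporting edges}
The maximum of $|x_j|$ on the closure of a bounded domain $\Delta$ is
attained on a face. The affine span $L$ of that face is the {\it $j$-th
supporting edge} of $\Delta$. Put
$$
S=\{i:L\subset H^i\},\qquad
\hat S=\{1,\dots,N\}\setminus(S\cup\{j\}),\qquad
\hat L=\bigcap_{i\in\hat S}H_i .
$$

\begin{lemma}\label{support}
The $j$-th supporting edge of $\Delta'$ is $\hat L$.
\end{lemma}

The lemma is proved in Section \ref{pf support}.

\section{Logarithmic forms}\label{forms}

\subsection{Cycles}
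For $I=\{i_1<\dots<i_m\}$ write
$\dl x_I=dx_{i_1}/x_{i_1}\wedge\dots\wedge dx_{i_m}/x_{i_m}$ and
$\al_I=\al_{i_1}\cdots\al_{i_m}$, and let $\mathbf e_I$ be the list of the
corresponding standard basis vectors of $\R^N$. A $k$-element set $I$ is a
{\it basis} if $\dl x_I\ne0$ on $V$, that is, if the $x_i$, $i\in I$, are
coordinates on $V$.

Let $C$ be the space of alternating $k$-linear forms $c$ on $\R^N$ whose
coefficients $c_I=c(\mathbf e_I)$ vanish unless $I$ is a basis. The {\it
logarithmic forms} on $V$ are the forms
$$
\phi_c=\sum_Ic_I\,\dl x_I=c\Bigl(\frac{u_1}x,\dots,\frac{u_k}x\Bigr)\,dz,
\qquad c\in C .
$$
For positive weights, $|x|^\al\phi_c$ is absolutely integrable on bounded
domains, as one sees term by term in the coordinates $x_i$, $i\in I$.

Call $c\in C$ a {\it cycle} if $c(\one,\cdot\,,\dots,\cdot)=0$. Let $\Z$ be
the space of the forms $\phi_c$ with $c$ a cycle, and $\Z'$ the analogous
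space of $n$-forms on $V'$.

\begin{lemma}\label{cycles}
{\rm(i)} We have $\dim\Z\le\beta$.

{\rm(ii)} Given positive weights $\al$ and a logarithmic form $\phi$, there
is $\zeta\in\Z$ such that
$\int_\Delta|x|^{\la\al}\phi=\int_\Delta|x|^{\la\al}\zeta$ for all $\la>0$
and all bounded domains $\Delta$.
\end{lemma}

The lemma is proved in Section \ref{pf cycles}.

\subsection{Periods of cycles}
Sums over $\Delta$ run over the bounded domains of $\A$.

\begin{lemma}\label{key}
There are bases $\zeta_1,\dots,\zeta_\beta$ of $\Z$ and
$\zeta'_1,\dots,\zeta'_\beta$ of $\Z'$ such that, for all positive weights,
$$
\sum_\Delta\sigma_\Delta\int_\Delta|x|^\al\zeta_a
\int_{\Delta'}|y|^\al\zeta'_b
=\delta_{ab}\,\frac{\Gamma(\al_1)\cdots\Gamma(\al_N)}{\Gamma(|\al|)} .
$$
\end{lemma}

The lemma is proved in Section \ref{pf key}.

\section{Determinant formula}\label{determinant}

\subsection{Flags and their periods}
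A {\it flag} is a chain of edges $\xi=(L^0\subset\dots\subset L^k=V)$ with
$\dim L^i=i$. Its logarithmic form is
$$
\phi_\al(\xi)=\omega(L^0)\wedge\dots\wedge\omega(L^{k-1}),\qquad
\omega(L)=\sum_{j:\,L\subset H^j}\al_j\frac{dx_j}{x_j}.
$$
For an oriented bounded domain $\Delta$ put
$P_\al(\Delta,\xi)=\int_\Delta|x|^\al\phi_\al(\xi)$.

The flag is {\it adjacent} to $\Delta$ if $\dim(L^i\cap\bar\Delta)=i$ for
all $i$. It then gives $\Delta$ an {\it intrinsic orientation}, that of a
frame whose $i$-th vector goes from $L^0$ to a point of
$(L^i\setminus L^{i-1})\cap\bar\Delta$. Put $[\Delta:\xi]=\pm1$ according
as this agrees or not with the orientation of $\Delta$, and
$[\Delta:\xi]=0$ if $\xi$ is not adjacent to $\Delta$.

\begin{lemma}\label{limit}
As $\la\to0^+$, we have $P_{\la\al}(\Delta,\xi)\to[\Delta:\xi]$.
\end{lemma}

The lemma is proved in Section \ref{pf limit}.

\begin{theorem}\label{relation}
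For any flags $\xi$ of $\A$ and $\xi'$ of $\A'$, and any positive weights,
$$
\sum_\Delta\sigma_\Delta\,P_\al(\Delta,\xi)\,P_\al(\Delta',\xi')
=G(\al)\sum_\Delta\sigma_\Delta\,[\Delta:\xi]\,[\Delta':\xi'] .
$$
\end{theorem}

The theorem is proved in Section \ref{pf relation}.

\subsection{The period matrix}
The order of the hyperplanes singles out $\beta$ flags
$\xi_1,\dots,\xi_\beta$, those of the $\beta${\bf nbc}-bases of \cite{DT}
(called $\beta${\bf kbc}-bases in \cite{MV}). All we need to know about
them is the following.

\begin{proposition}[{\cite[Prop.~3.1.2]{DT}, see also
\cite[Prop.~5.1]{MTV}}]\label{numbering}
There is exactly one numbering $\Delta_1,\dots,\Delta_\beta$ of the bounded
domains in which $\xi_s$ is adjacent to $\Delta_s$ for every $s$.
\end{proposition}

Give $\Delta_s$ the intrinsic orientation defined by $\xi_s$, and choose an
argument of each $f^j$ on each bounded domain. The {\it period matrix} is
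$$
\PM(\A,\al)=\Bigl(\int_{\Delta_s}\prod_j(f^j)^{\al_j}\,
\phi_\al(\xi_r)\Bigr)_{s,r=1}^\beta .
$$

\subsection{Associated period matrices}
Suppose that the argument of $f^j$ on a bounded domain depends only on $j$
and the $j$-th supporting edge $L$, and denote it by $\theta(j,L)$. Give
$f_j$ the argument $\pi-\theta(j,L)$ on the bounded domains of $\A'$ whose
$j$-th supporting edge is $\hat L$. As in \cite{MV}, the resulting period
matrices of $\A$ and $\A'$ are called {\it associated}.

\begin{theorem}[\cite{MV}]\label{main theorem}
Dual arrangements have the same number $\beta$ of bounded domains, and for
all positive weights their associated period matrices satisfy
$$
\det\PM(\A,\al)\cdot\det\PM(\A',\al)=
\left[\frac{\prod_{j=1}^Ne^{\pi i\al_j}\,\Gamma(\al_j+1)}
{\Gamma(\al_1+\dots+\al_N+1)}\right]^\beta .
$$
\end{theorem}

The theorem is proved in Section \ref{pf main}.

\section{Proofs}\label{proofs}

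\subsection{Proof of Lemma \ref{product}}\label{pf product}
If domains $\Delta\subset V$ and $\Delta'\subset V'$ have the same signs,
then $\sum_j|x_j||y_j|=1$ on $\Delta\times\Delta'$ by \eqref{polar}. So both
are bounded and $\mu$ takes values in $T$.

Let $\Delta$ be bounded and $t\in T$. The function $\sum_jt_j\log|x_j|$ is
strictly concave on $\Delta$ and tends to $-\infty$ at the boundary, so it
has exactly one critical point. A point $x$ is critical when $t/x\perp V_0$.
Since $\langle x,t/x\rangle=1$, this means that $t/x\in V'$. Thus $xy=t$ has
exactly one solution with $x\in\Delta$, $y\in V'$, and $y$ has the signs of
$x$. Hence $\Delta'$ exists and $\mu$ is bijective. By symmetry every
bounded domain of $\A'$ is a partner.

Put $t=xy$ and multiply the $j$-th row of $J$ by $t_j$. The first column
becomes $t$, with sum $1$. The others become the partial derivatives of
$\mu$, with sum $0$. Adding all other rows to the first, we get
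$\mu^*\varpi=J\,dz\wedge dw$. Finally, by \eqref{perp} the spaces $\R\one$,
$V_0/x$ and $V_0'/y$ are mutually orthogonal for the scalar product
$\sum_jt_ja_jb_j$. So $J\ne0$ on $\Delta\times\Delta'$. \qed

\subsection{Proof of Lemma \ref{support}}\label{pf support}
Let $\eps_i$ be the sign of $x_i$ on $\Delta$. Take $x^*$ in the relative
interior of the face where $|x_j|$ has its maximum $m$. Then $x^*_i=0$
exactly for $i\in S$. For small $\delta>0$ the affine function
$m-\eps_jx_j-\delta\sum_{i\in S}\eps_ix_i$ is nonnegative at the vertices of
$\bar\Delta$, hence on $\bar\Delta$, and it vanishes at $x^*$. Near $x^*$
the polytope is given by $\eps_ix_i\ge0$, $i\in S$. By Farkas' lemma our
function is a nonnegative combination of these $\eps_ix_i$, so
$$
\eps_jx_j+\sum_{i\in S}\kappa_i\eps_ix_i=m\quad\text{on }V,
\qquad\text{with all }\kappa_i>0 .
$$
By \eqref{polar}, the coefficients on the left, divided by $m$, form a point
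$y^*\in\bar\Delta'$. Its zero coordinates are exactly those in $\hat S$.
For every $y\in\bar\Delta'$,
$$
1=\langle x^*,y\rangle=m|y_j|+\sum_{i\in\hat S}|x_i^*||y_i| .
$$
So $|y_j|$ is maximal exactly on the face $\bar\Delta'\cap\hat L$, which
contains $y^*$. That face therefore lies in no $H_i$ with $i\notin\hat S$,
and its span is $\hat L$. \qed

\subsection{Proof of Lemma \ref{cycles}}\label{pf cycles}
(i) Let $\mathcal N$ be the nerve of $\A$, the simplicial complex of the
sets of hyperplanes with a common point. Bases are $(k-1)$-simplices of
$\mathcal N$, and a cycle $c$ is a reduced simplicial cycle $\sum c_I[I]$.
The map $[I]\mapsto\dl x_I$ sends the boundary of a simplex
$\{j_0,\dots,j_k\}$ to
$$
\dl(x_{j_1}/x_{j_0})\wedge\dots\wedge\dl(x_{j_k}/x_{j_0}).
$$
This $k$-form on $V$ is zero, because the ratios are invariant under
dilations about a common point of the hyperplanes. Hence
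$\dim\Z\le\dim\tilde H_{k-1}(\mathcal N;\R)$.

Let $K$ be the intersection of $\bigcup H^j$ with a large cube. A finite
union of convex polytopes is homotopy equivalent to its nerve
\cite[\S10]{B}, so $K\simeq\mathcal N$. The complement of $K$ in the sphere
$V\cup\{\infty\}$ has $\beta+1$ components. By Alexander duality,
$\dim\tilde H_{k-1}(K;\R)=\beta$.

(ii) Give $C$ the scalar product $(c,c')=\sum_Ic_Ic'_I/\al_I$. For a set $S$
of $k-1$ indices, let $b^S\in C$ be the vector of coefficients of
$$
\sum_j\al_j\,\dl x_j\wedge\dl x_S=\dl|x|^\al\wedge\dl x_S,
$$
the vanishing terms of the sum being omitted. Then
$(c,b^S)=c(\one,\mathbf e_S)/\al_S$, so the cycles form the orthogonal
complement of the $b^S$. Thus $\phi$ is the sum of some $\zeta\in\Z$ and a
combination of the forms $\phi_{b^S}$. Now
$\la|x|^{\la\al}\phi_{b^S}=d|x|^{\la\al}\wedge\dl x_S$. If this form is not
zero, integrate it first along the segments on which the $x_i$, $i\in S$,
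are constant. The result is zero, since $|x|^{\la\al}$ vanishes on
$\partial\Delta$. \qed

\subsection{Proof of Lemma \ref{key}}\label{pf key}
Fix $y\in V'$ with nonzero coordinates and put
$$
c(a_1,\dots,a_k)=\det(\one,a_1,\dots,a_k,v_1/y,\dots,v_n/y).
$$
If $I$ is not a basis, there is a nonzero $u\in V_0$ with $u_i=0$ for
$i\in I$. By \eqref{perp}, the nonzero vector $uy$ is orthogonal to all the
columns of the determinant $c(\mathbf e_I)$, so $c_I=0$. Thus $c\in C$, and
$c$ is clearly a cycle. Therefore $J(\cdot\,,y)\,dz\in\Z$, and by symmetry
$J(x,\cdot)\,dw\in\Z'$.

Take a basis $\zeta_a=g_a\,dz$, $1\le a\le d$, of $\Z$ and expand
$$
J(x,y)=\sum_{a=1}^dg_a(x)\,g'_a(y).
$$
Each $g'_a$ is a linear combination of functions $J(x,\cdot)$, so
$\zeta'_a=g'_a\,dw\in\Z'$.

Fix $t\in T$ and let $(p_s,q_s)\in\Delta_s\times\Delta_s'$,
$1\le s\le\beta$, be its preimages under $\mu$. For $s\ne r$, the equality
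$p_sq_s=p_rq_r$ gives $(p_s-p_r)/p_s=(q_r-q_s)/q_r$. This nonzero vector
lies in both $V_0/p_s$ and $V_0'/q_r$, whence
\begin{equation}\label{orth}
J(p_s,q_r)=0,\qquad s\ne r .
\end{equation}
So the $\beta\times d$ matrices $M=(g_a(p_s))$ and $M'=(g'_a(q_s))$ satisfy
$MM'^{\mathsf T}=D$, where $D$ is diagonal with the nonzero entries
$J(p_s,q_s)$. By Lemma \ref{cycles}(i), applied to both arrangements,
$d=\beta$, the matrices $M,M'$ are invertible, and the $\zeta'_a$ form a
basis of $\Z'$. Hence $M'^{\mathsf T}D^{-1}M$ is the identity matrix:
$$
\sum_{s=1}^\beta\frac{g_a(p_s)\,g'_b(q_s)}{J(p_s,q_s)}=\delta_{ab}
\qquad\text{for all }t\in T .
$$
Multiply by $|t|^\al\varpi$ and integrate over $T$. The right side is given
by \eqref{dirichlet}. By Lemma \ref{product}, the $s$-th term on the left
becomes
$\sigma_{\Delta_s}\int_{\Delta_s\times\Delta'_s}
|x|^\al|y|^\al\,\zeta_a\wedge\zeta'_b$. \qed

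\subsection{Proof of Lemma \ref{limit}}\label{pf limit}
Choose coordinates on $V$ in which $L^i=\{z_{i+1}=\dots=z_k=0\}$. We may
assume that they orient $\Delta$. Let $\eps_j$ be the sign of $x_j$ on
$\Delta$, and let $B_i$ be the set of $j$ for which $L^i$ is the first
member of the flag not contained in $H^j$. For $i\ge1$ the set $B_i$ is
nonempty, and
$$
\eps_jx_j=\gamma_jz_i+(\text{a linear form in }z_{i+1},\dots,z_k),
\qquad\gamma_j\ne0,\quad j\in B_i .
$$
Let $\eta_i=\pm1$ be the common sign of these $\gamma_j$, or $\eta_i=0$ if
both signs occur. Let $\eta_0=1$ if $L^0\subset\bar\Delta$, that is, if
$\eps_jx_j(L^0)>0$ for all $j\in B_0$, and $\eta_0=0$ otherwise. Then
$$
[\Delta:\xi]=\eta_0\eta_1\cdots\eta_k .
$$
Indeed, at any point of $(L^i\setminus L^{i-1})\cap\bar\Delta$ the sign of
$z_i$ is $\eta_i$. Conversely, if no $\eta_i$ vanishes, then $\bar\Delta$
contains the points of $L^i$ with $1\gg\eta_1z_1\gg\dots\gg\eta_iz_i>0$.

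Put $F_i=\prod_{j\in B_i}\max(\eps_jx_j,0)^{\la\al_j}$. The product
$F_0\cdots F_k$ is $|x|^{\la\al}$ on $\Delta$ and zero elsewhere. On
$\Delta$ we have $\phi_{\la\al}(\xi)=\dl F_1\wedge\dots\wedge\dl F_k$, and
$F_i$ depends only on $z_i,\dots,z_k$ when $i\ge1$. So, if
$\Delta\subset[-R,R]^k$, then $P_{\la\al}(\Delta,\xi)=h_k$, where
$$
h_0=F_0,\qquad
h_i(z_{i+1},\dots,z_k)=\int_{-R}^Rh_{i-1}\,
\frac{\partial F_i}{\partial z_i}\,dz_i .
$$
We show by induction that $h_i$ is bounded on the cube uniformly in
$\la\le1$, and that $h_i\to\eta_0\cdots\eta_i$ uniformly near the origin as
$\la\to0$. This is clear for $i=0$.

As a function of $z_i$, $F_i$ is continuous, and log-concave on the interval
where it is positive. Its variation on $[-R,R]$ is thus at most
$2\max F_i$, which is uniformly bounded. This bounds $h_i$. Choose
$\delta\in(0,R)$ so that $h_{i-1}$ converges uniformly when all its
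arguments lie in $[-\delta,\delta]$. For small $z_{i+1},\dots,z_k$, the
$x_j$ with $j\in B_i$ vanish only where $|z_i|\le\delta/2$. Then
$\partial F_i/\partial z_i=O(\la)$ for $\delta\le|z_i|\le R$, and
$$
h_i=\eta_0\cdots\eta_{i-1}\,
\bigl(F_i|_{z_i=\delta}-F_i|_{z_i=-\delta}\bigr)+o(1)
$$
uniformly. The value $F_i|_{z_i=\pm\delta}$ tends uniformly to $1$ if
$\eta_i=\pm1$, and is zero otherwise. So the bracket tends to $\eta_i$. \qed

\subsection{Proof of Theorem \ref{relation}}\label{pf relation}
Fix $\al$ and let $E(\la)$ be the left side for the weights $\la\al$. We
have $\phi_{\la\al}(\xi)=\la^k\phi_\al(\xi)$ and
$\phi_{\la\al}(\xi')=\la^n\phi_\al(\xi')$. By Lemma \ref{cycles}(ii), the
forms $\phi_\al(\xi)$ and $\phi_\al(\xi')$ may be replaced by elements of
$\Z$ and $\Z'$ that do not depend on $\la$. Lemma \ref{key} then gives
$$
E(\la)=C_1\,\la^{N-1}\,
\frac{\Gamma(\la\al_1)\cdots\Gamma(\la\al_N)}{\Gamma(\la|\al|)}
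=C_2\,G(\la\al),
$$
with $C_1,C_2$ independent of $\la$. Let $\la\to0$. Since $G(0)=1$, Lemma
\ref{limit} shows that
$C_2=\sum_\Delta\sigma_\Delta[\Delta:\xi][\Delta':\xi']$. Now put
$\la=1$. \qed

\subsection{Proof of Theorem \ref{main theorem}}\label{pf main}
The first claim is part of Lemma \ref{product}. Number and orient the
domains as in the period matrix, and put
$$
P=\bigl(P_\al(\Delta_s,\xi_r)\bigr),\qquad A=\bigl([\Delta_s:\xi_r]\bigr).
$$
Define $P',A'$ in the same way for $\A'$, with its own numbering and flags.
The diagonal entries of $A$ equal $1$. By the uniqueness in Proposition
\ref{numbering}, every other term in the expansion of $\det A$ vanishes. So
$\det A=1$, and likewise $\det A'=1$.

Let $Q$ be the signed permutation matrix with the entry $\sigma_\Delta$ in
the position $(\Delta,\Delta')$. Theorem \ref{relation} says that
$$
P^{\mathsf T}Q\,P'=G(\al)\,A^{\mathsf T}Q\,A' .
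$$
Taking determinants and cancelling $\det Q$, we get
$\det P\cdot\det P'=G(\al)^\beta$.

The period matrices are obtained from $P$ and $P'$ by multiplying each row
by the phase of the chosen branch. By Lemma \ref{support}, the arguments of
$f^j$ on $\Delta$ and of $f_j$ on $\Delta'$ add up to $\pi$. So the phases
of the rows $\Delta$ and $\Delta'$ have product $e^{\pi i|\al|}$. There are
$\beta$ such pairs of rows, and the theorem follows. \qed

\end{document}
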